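# Predictive Risk and the Volume of Prediction Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory for high-dimensional prediction concerns densities under Kullback–Leibler (KL) loss, while applications often need a small set that covers the future observation. We show that in Gaussian models the two problems have the same answer. For an arbitrary parameter set, the smallest valid prediction set exceeds the oracle ball in log-volume by the minimax KL risk, up to an explicit error. For every convex or sparse class in dimension $n$, the error is $O(n^{-1/2})$ times one plus the risk. This gives the exact minimax volume for sparse normal means, which a level set of the Horseshoe predictive density attains. With a data-driven threshold, the Horseshoe set has finite-sample coverage at every mean vector and adapts to unknown sparsity with the exact constant, up to an unavoidable term of order $\sqrt n$. Finally, convex prediction sets are exponentially too large, and we find their exact constant. For equal past and future variances it is $(\sqrt5-1)/2$, against $1/2$ for unrestricted sets.

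## 1 Introduction

Suppose that $Y\sim N_n(\theta,I_n)$ has been observed and an independent vector $\tilde Y\sim N_n(\theta,rI_n)$ is to be predicted. Let $\rho(\theta,\hat p)$ be the expected KL divergence from the law of $\tilde Y$ to a predictive density $\hat p(\cdot\mid Y)$, and let
$$R(\Theta)=\inf_{\hat p}\sup_{\theta\in\Theta}\rho(\theta,\hat p).$$
For $\Theta_n(s)=\{\theta:\|\theta\|_0\le s\}$, with $r$ fixed and $s/n\to0$, Mukherjee and Johnstone (2015, Theorem 1A) proved that
$$R(\Theta_n(s))\sim\frac{s}{1+r}\log\frac ns. \tag{1.1}$$
Mukherjee and Johnstone (2022) and Ročková (2023) studied spike-and-slab priors in this problem. Zhai and Ročková (2026) studied the Horseshoe prior of Carvalho, Polson and Scott (2010). They obtain the constant in (1.1) for known $s$, and an adaptive bound under a theta-min condition.

Zhai and Ročková also use the predictive distribution to decide whether a second observation has the same source as the first. Such a decision rests on a *prediction set* $\mathcal C(Y)$. The set should contain genuine replicates, so we say that it has level $1-\alpha$ on $\Theta$ if
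$$\inf_{\theta\in\Theta}\mathbb P_\theta\{\tilde Y\in\mathcal C(Y)\}\ge1-\alpha .$$
It should also be small. An oracle who knows $\theta$ would use a ball $B$ centered at $\theta$. Writing $|\cdot|$ for volume, we define the *excess log-volume* of a set and its minimax value by
$$e(A)=\log\frac{|A|}{|B|},\qquad V_\alpha(\Theta)=\inf_{\mathcal C}\sup_y e(\mathcal C(y)), \tag{1.2}$$
where the infimum is over Borel prediction sets of level $1-\alpha$ on $\Theta$. This paper determines $V_\alpha(\Theta)$ and studies which sets attain it.

Optimal prediction sets are known among equivariant rules (Evans and Fraser, 1980) and for prior expected volume at a given coverage (Hoff, 2023). For conformal sets, Correia et al. (2024) and Zhang and Bates (2026) relate size to entropy, and Ohn (2026) gives a minimax theory of highest-density sets. The closest antecedent is in universal coding. Kosut and Sankar (2014) and Iri and Kosut (2016) show that, in a family of fixed dimension, ignorance of the parameter adds to the log-size of a codebook a term of the same order as the KL redundancy. We know of no earlier evaluation of (1.2) for sparse or general high-dimensional classes.

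Our main result is that $V_\alpha(\Theta)$ equals $R(\Theta)$ up to a small error, with no structural assumption on $\Theta$. If $\Theta$ is star-shaped, as all convex sets and sparse classes are, it reads
$$|V_\alpha(\Theta)-R(\Theta)|\le C\,\frac{1+R(\Theta)}{\sqrt n}.$$
Thus the minimax KL risk measures how much a valid prediction set must be inflated. The result also covers regression with arbitrary past and future designs.

We next construct a Horseshoe prediction set that is *honest*, meaning that it has level $1-\alpha$ on all of $\mathbb R^n$. Without knowledge of $s$, and with no theta-min condition, its excess log-volume matches (1.1) up to $O(\sqrt n)$. No honest set avoids that term.

Our last result concerns shape. Balls, ellipsoids, boxes and acceptance regions of the energy score are all convex. For convex sets, the constant $1/(1+r)$ is replaced by the strictly larger number $(\sqrt{1+4/r}-1)/2$.

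Section 2 gives the equivalence between volume and risk. Section 3 treats Horseshoe sets and Section 4 treats convex sets. Proofs are in the appendices. Throughout, $v=r/(1+r)$, $\phi$ is the standard normal density, and $c,C$ are positive constants that may change from line to line.

## 2 Volume and Predictive Risk

In this section the past and future means may be related in any way. Let $\Theta\subset\mathbb R^n\times\mathbb R^m$ be nonempty. For $\theta=(\mu,\nu)\in\Theta$, let
$$Y=\mu+Z,\qquad \tilde Y=\nu+\tilde Z, \tag{2.1}$$
where $Z,\tilde Z$ are independent standard normal vectors. The sequence model is the case $\nu=\mu/\sqrt r$, since rescaling $\tilde Y$ changes neither $R$ nor $V_\alpha$. Regression is the case $(\mu,\nu)=(X\beta,\tilde X\beta)$.

Let $G$ and $g$ be the distribution function and density of $Q=\|\tilde Z\|^2/2$, and put $t_0=G^{-1}(1-\alpha)$. The oracle ball is a translate of $B=\{x:\|x\|^2/2\le t_0\}$.

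### 2.1 The Log-Density of a Gaussian Mixture

Coverage depends on a quantile of $-\log\hat p(\tilde Y\mid Y)$, whereas KL risk depends on its mean. The following lemma connects the two.

For a finitely supported law $\Pi$ on $\mathbb R^m$, let $q_\Pi$ be the density of $\Pi*N_m(0,I_m)$ and put $T_\Pi=-\log\{(2\pi)^{m/2}q_\Pi\}$. Let $\mathrm{KL}(\nu,\Pi)$ be the divergence from $N_m(\nu,I_m)$ to $q_\Pi$. Writing $\Pi(\cdot\mid\tilde Y)$ for the posterior, let
$$D(\nu,\Pi)=\mathbb E_\nu\int\|\nu'-\nu\|^2\,\Pi(d\nu'\mid\tilde Y).$$

**Lemma 2.1.** *There is a universal constant $C$ such that, for all $\nu$ and $\Pi$,*
$$\sup_t\Big|\mathbb P_\nu\{T_\Pi(\tilde Y)-\mathrm{KL}(\nu,\Pi)\le t\}-G(t)\Big|\le C\,\frac{1+D(\nu,\Pi)}{m}.$$
*Moreover, $T_\Pi(\tilde Y)-\mathrm{KL}(\nu,\Pi)$ has mean $m/2$ and variance at most $m+2D(\nu,\Pi)$.*

*Proof.* See Appendix A.1. ∎

To this accuracy, replacing the true density by a mixture shifts the whole distribution of the log-density by the KL loss.

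### 2.2 Equivalence of the Two Minimax Problems

Let
$$M(\Theta)=\sup_\pi\mathbb E_\pi\|\mu-\mathbb E_\pi[\mu\mid Y]\|^2,$$
where $\pi$ ranges over finitely supported priors on $\Theta$. This is at most the minimax quadratic risk for estimating $\mu$, and hence at most $n$.

**Theorem 2.1.** *For each $\alpha\in(0,1)$ there are constants $C$ and $m_0$, depending only on $\alpha$, with the following property. In model (2.1), for every $n$, every $m\ge m_0$ and every $\Theta$ with $R(\Theta)<\infty$,*
$$|V_\alpha(\Theta)-R(\Theta)|\le C\,\frac{1+M(\Theta)+R(\Theta)}{\sqrt m}.$$
*The same holds if the maximal volume $\sup_y|\mathcal C(y)|$ in (1.2) is replaced by the maximal expected volume $\sup_{\theta\in\Theta}\mathbb E_\theta|\mathcal C(Y)|$.*

*Proof.* See Appendices A.2–A.5. ∎

**Corollary 2.1.** *In the sequence model, fix $\alpha$ and $r$, and let $n\ge m_0$. Then $|V_\alpha(\Theta)-R(\Theta)|\le C\sqrt n$ for every $\Theta\subset\mathbb R^n$. If $\Theta$ is star-shaped about one of its points, then*
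$$|V_\alpha(\Theta)-R(\Theta)|\le C\{1+R(\Theta)\}/\sqrt n .$$
*In particular, if $s\ge1$ and $s/n\to0$, then*
$$V_\alpha(\Theta_n(s))\sim\frac{s}{1+r}\log\frac ns .$$

*Proof.* See Appendix A.6. ∎

*Remark 2.1.* For a star-shaped class with $R(\Theta)=o(\sqrt n)$, the minimax volume itself is $(1+o(1))e^{R(\Theta)}|B|$. The inflation factor does not depend on $\alpha$, although changing $\alpha$ changes $\log|B|$ by order $\sqrt n$.

*Remark 2.2.* Other sharp results on predictive risk transfer in the same way. An example is the Pinsker-type theorem of Xu and Liang (2010) for ellipsoids.

## 3 Horseshoe Prediction Sets

We return to the sequence model with $\alpha$ and $r$ fixed. Let $\hat p_\tau$ be the Bayes predictive density for the prior under which, independently over $i$,
$$\theta_i\mid\lambda_i\sim N(0,\lambda_i^2\tau^2),\qquad\lambda_i\sim C^+(0,1).$$
We use sublevel sets of the score $T_\tau(y,\tilde y)=-\log\{(2\pi r)^{n/2}\hat p_\tau(\tilde y\mid y)\}$.

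### 3.1 Known Sparsity

**Theorem 3.1.** *Let $s\to\infty$ and $s/n\to0$, and put $\tau=s/n$ and $L=\log(n/s)$. There is $A=A(\alpha,r)$ such that, for large $n$, the set*
$$\Big\{\tilde y:\ T_\tau(Y,\tilde y)\le t_0+\frac{sL}{1+r}+As\sqrt L\Big\}$$
*has level $1-\alpha$ on $\Theta_n(s)$. Its excess log-volume is at most $(1+o(1))V_\alpha(\Theta_n(s))$, uniformly in $Y$.*

*Proof.* See Appendix B.3. ∎

### 3.2 Honest Adaptation to Unknown Sparsity

When nothing is known about $\theta$, the threshold must be estimated. Honest confidence balls can be built from an estimate of quadratic risk (Beran and Dümbgen, 1998). We estimate an upper bound on the predictive risk, using a truncated sum of squares. Put $L_\tau=\log(1/\tau)$, $b_\tau=n\tau\sqrt{L_\tau}$, and
$$\hat\rho_\tau=\frac{1+A_0/\sqrt{L_\tau}}{2r}\sum_{i=1}^n\Big\{\min(Y_i^2,2vL_\tau)-\mathbb E\min(Z_1^2,2vL_\tau)\Big\}+Ab_\tau .$$
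Let $\hat\tau$ minimize $\hat\rho_\tau$ over the grid $\mathcal T=\{\tau=2^{-j}:\tau\le\tau_0,\ b_\tau\ge\sqrt n\}$, and define
$$\hat{\mathcal C}(Y)=\{\tilde y:\ T_{\hat\tau}(Y,\tilde y)\le n/2+\hat\rho_{\hat\tau}\}.$$

**Theorem 3.2.** *There are constants $\tau_0,A_0,A,n_0$, depending only on $\alpha$ and $r$, such that $\hat{\mathcal C}$ has level $1-\alpha$ on $\mathbb R^n$ for every $n\ge n_0$. For each $\beta\in(0,1)$ there is $C=C(\alpha,\beta,r)$ such that, for every $\theta\in\mathbb R^n$, with probability at least $1-\beta$,*
$$e(\hat{\mathcal C}(Y))\le\min_{\tau\in\mathcal T}\Big\{\Big(1+\frac{C}{\sqrt{L_\tau}}\Big)\sum_{i=1}^n\min\Big(\frac{\theta_i^2}{2r},\frac{L_\tau}{1+r}\Big)+Cb_\tau\Big\}. \tag{3.1}$$
*For every $1\le s\le\tau_0n$ and $\theta\in\Theta_n(s)$, the right side is at most*
$$\frac{s}{1+r}\log\frac ns+C's\sqrt{\log\frac ns}+C'\sqrt n,\qquad C'=C'(\alpha,\beta,r). \tag{3.2}$$

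*Proof.* See Appendix B.4. ∎

Neither the first nor the last term of (3.2) can be removed.

**Theorem 3.3.** *There are constants $\beta_0>0$, $C$ and $n_0$, depending only on $\alpha$ and $r$, such that the following holds for $n\ge n_0$. If $\mathcal C$ has level $1-\alpha$ on $\mathbb R^n$ and $\sup_{\theta\in\Theta_n(s)}\mathbb P_\theta\{e(\mathcal C(Y))>x\}\le\beta_0$, then*
$$x\ge\max\Big\{R(\Theta_n(s))-C\sqrt n,\ \frac{\sqrt n}{4r}\Big\}.$$

*Proof.* See Appendix B.5. ∎

*Remark 3.1.* If $s\log(n/s)/\sqrt n\to\infty$ and $s/n\to0$, then honesty and adaptation cost nothing to first order. If $s\log(n/s)=o(\sqrt n)$, they raise the excess log-volume to order $\sqrt n$. This obstruction is the predictive counterpart of a known one for confidence sets (Li, 1989; Nickl and van de Geer, 2013; van der Pas, Szabó and van der Vaart, 2017).

## 4 Convex Prediction Sets

Let $V_\alpha^{\rm cvx}(\Theta)$ be defined as in (1.2), with every $\mathcal C(y)$ required to be convex. Let
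$$\gamma=\gamma(r)=\frac{\sqrt{1+4/r}-1}{2}$$
be the positive root of $\gamma(1+\gamma)=1/r$.

**Theorem 4.1.** *Fix $\alpha$ and $r$. If $s/\log n\to\infty$ and $s/n\to0$, then*
$$V_\alpha^{\rm cvx}(\Theta_n(s))\sim\gamma(r)\,s\log\frac ns .$$

*Proof.* See Appendix C. ∎

*Remark 4.1.* For every $r$ we have $1/(1+r)<\gamma(r)<1/r$. Here $1/r$ is the minimax constant for plug-in densities (Mukherjee and Johnstone, 2015). So convex sets recover only part of the gain over plug-in prediction. The inefficiency $(1+r)\gamma(r)$ grows like $r^{-1/2}$ as $r\to0$.

*Remark 4.2.* Before symmetrization, the energy score and the rank-based score used by Zhai and Ročková (2026) have convex acceptance regions. If such a region is calibrated to level $1-\alpha$ on $\Theta_n(s)$, its maximal volume exceeds that of the set in Theorem 3.1 by a factor of at least $(n/s)^{cs}$. This holds whatever prior generates the predictive samples.

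## 5 Concluding Remarks

In Gaussian models, the minimax KL risk determines the volume needed for frequentist coverage. Under sparsity, the Horseshoe attains the optimal exponent when its density is used as the score, and a simple threshold makes it valid at every mean vector. Convex sets cannot attain that exponent.

The results assume known variances and a fixed $\alpha$. The tuning constants in Theorem 3.2 come from Chebyshev's inequality and have not been optimized or tested numerically. We have not determined the best constant in the $\sqrt n$ term, or the convex minimax volume when $s=O(\log n)$.

## Appendix A. Proofs for Section 2

### A.1 Proof of Lemma 2.1

We use Stein's method with a Gamma target, in the form of Nourdin and Peccati (2009). Convexity gives the required bound on the Stein kernel.

Write $D=D(\nu,\Pi)$, $k=m/2$ and
$$F(z)=\log\int\exp\{\langle\nu'-\nu,z\rangle-\|\nu'-\nu\|^2/2\}\,\Pi(d\nu').$$
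The function $F$ is convex with bounded derivatives. Its gradient is the posterior mean of $\nu'-\nu$ and its Hessian is the posterior covariance. In this proof we write $Z$ for $\tilde Z$. Then
$$\mathbb E\{\|\nabla F(Z)\|^2+\Delta F(Z)\}=D,\qquad S:=T_\Pi(\tilde Y)-\mathrm{KL}(\nu,\Pi)=Q-\{F(Z)-\mathbb EF(Z)\}.$$
The Gaussian Poincaré inequality gives $\operatorname{Var}F(Z)\le D$. This proves the claims on the mean and variance. Since $S$ is a nonconstant analytic function of $Z$, it has no atoms.

**The Stein kernel.** Let $h_u(z)=\mathbb E\nabla F(uz+\sqrt{1-u^2}Z')$, with $Z'$ an independent copy of $Z$. For Lipschitz, piecewise $C^1$ functions $f$, the Gaussian covariance identity gives $\mathbb E[(S-k)f(S)]=\mathbb E[f'(S)\Gamma]$, where
$$\Gamma=\int_0^1\langle Z-\nabla F,\,uZ-h_u\rangle\,du=Q-\tfrac12\langle Z,h_1\rangle-\int_0^1\langle Z,h_u\rangle\,du+\int_0^1\langle h_1,h_u\rangle\,du .$$
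Put $X_u=\langle Z,h_u(Z)\rangle$. Integration by parts gives $\mathbb EX_u=u\,\mathbb E\Delta F\in[0,D]$.

The map $h_u$ is monotone, so $\langle Z-Z',h_u(Z)-h_u(Z')\rangle\ge0$. Averaging over $Z'$ yields $X_u\ge\langle Z,\mathbb E\nabla F\rangle-\mathbb EX_u$. Hence
$$\mathbb E|X_u|=\mathbb EX_u+2\mathbb E(X_u)_-\le3D+2\sqrt D .$$
Also $\mathbb E\|h_u\|^2\le D$ and $\mathbb E|S-Q|\le\sqrt D$. It follows that
$$\mathbb E|\Gamma-S|\le C(1+D). \tag{A.1}$$

**The Stein equation.** For $t\le k/2$ the lemma follows from Chebyshev's inequality. For $t>k/2$, the function
$$f(x)=\frac{G(x\wedge t)\{1-G(x\vee t)\}}{xg(x)}$$
solves $xf'(x)+(k-x)f(x)=\mathbf 1\{x\le t\}-G(t)$ on $(0,\infty)$. The identities
$$xg(x)=\int_0^x(k-y)g(y)\,dy=\int_x^\infty(y-k)g(y)\,dy$$
give $|x-k|f(x)\le1$. Thus $|f'|\le4/k$ on $[k/2,\infty)$, and $f(k/2)\le2/k$.

Redefine $f$ to equal $f(k/2)$ on $(-\infty,k/2)$. On that half-line, the two sides of the Stein equation differ by at most $1+2|x-k|/k\le8(x-k)^2/k^2$. Therefore
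$$|\mathbb P(S\le t)-G(t)|\le\frac4k\,\mathbb E|\Gamma-S|+\frac{8\operatorname{Var}S}{k^2},$$
and (A.1) completes the proof. ∎

### A.2 Level Sets and Quantiles

In Appendices A.2–A.5, constants depend only on $\alpha$, and $E$ is an independent standard exponential variable. For $m\ge m_0$, the Gamma density satisfies
$$g\le C/\sqrt m,\qquad |g'|\le C/m,\qquad g\ge c/\sqrt m\ \text{ on }[t_0-2\sqrt m,\,t_0+2\sqrt m].$$
Also $t_0=m/2+z_\alpha\sqrt{m/2}+O(1)$, where $z_\alpha$ is the upper $\alpha$ normal quantile. Consequently
$$(2\pi)^{-m/2}e^{-t_0}|B|=\mathbb E[e^{Q-t_0}\mathbf 1\{Q\le t_0\}]=\mathbb Eg(t_0-E)=g(t_0)+O(1/m). \tag{A.2}$$

Let $H(\Pi)=\int\mathrm{KL}(\nu,\Pi)\,\Pi(d\nu)$, the mutual information between $\nu\sim\Pi$ and $\tilde Y$. Guo, Shamai and Verdú (2005) show that $H(\Pi)=\frac12\int_0^1\mathrm{mmse}(u)\,du$. Here $\mathrm{mmse}(u)$ is the Bayes quadratic risk for $\nu$ given $\sqrt u\,\nu+\tilde Z$, which is nonincreasing in $u$. Hence
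$$\int D(\nu,\Pi)\,\Pi(d\nu)=2\,\mathrm{mmse}(1)\le4H(\Pi). \tag{A.3}$$

**Lemma A.1.** *There is $C_1$ such that, for all $\Pi$ and $t$,*
$$e(\{T_\Pi\le t\})\le t-t_0+C_1\{1+H(\Pi)+|t-t_0|\}/\sqrt m .$$

*Proof.* The function $\chi(x)=e^x\mathbf 1\{x\le0\}$ has total variation $2$. By Lemma 2.1 and (A.3),
$$\begin{aligned}(2\pi)^{-m/2}e^{-t}|\{T_\Pi\le t\}|&=\int\mathbb E_\nu\chi(T_\Pi-t)\,\Pi(d\nu)\\&\le\int\mathbb Eg(t-\mathrm{KL}(\nu,\Pi)-E)\,\Pi(d\nu)+C\frac{1+H(\Pi)}m\\&\le g(t_0)+C\,\frac{1+H(\Pi)+|t-t_0|}{m}.\end{aligned}$$
Divide by (A.2) and take logarithms. ∎

We enlarge $m_0$ so that $C_1/\sqrt m\le1/2$.

**Lemma A.2.** *Let $\delta\ge1/m$, and suppose that a random variable $S$ satisfies*
$$\sup_t|\mathbb P(S\le t)-G(t)|\le C_2\delta,\qquad\mathbb E|S-m/2|\le C_2(1+\delta)\sqrt m. \tag{A.4}$$
*Then there is $A=A(\alpha,C_2)$ such that*
$$\mathbb P(S\le t_0+A\delta\sqrt m)\ge1-\alpha+1/m,\qquad\mathbb P(S+E\le t_0-A\delta\sqrt m)\le\mathbb P(Q+E\le t_0).$$

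*Proof.* For $0\le x\le1$, both $G(t_0+x\sqrt m)-G(t_0)$ and $\mathbb P(t_0-x\sqrt m<Q+E\le t_0)$ are at least $cx$. If $\delta\le c/(C_2+1)$, take $x=(C_2+1)\delta/c$ and use the first part of (A.4).

Otherwise $\mathbb E|S-t_0|\le C\delta\sqrt m$. For large $A$, Markov's inequality gives $\mathbb P(|S-t_0|\ge A\delta\sqrt m)\le\min(\alpha,1-\alpha)/2$. This suffices, since $1/m\le\alpha/2$ and $\mathbb P(Q+E\le t_0)\ge(1-\alpha)/2$ for $m\ge m_0$. ∎

### A.3 Finitely Supported Priors

Write $R=R(\Theta)$ and $M=M(\Theta)$. For a finitely supported prior $\pi$, let $\hat p_\pi$ be its predictive density and $I(\pi)$ its Bayes KL risk. The next lemma is a form of the redundancy–capacity theorem; see Bondaschi and Gastpar (2025).

**Lemma A.3.** *If $\pi$ maximizes $I$ among priors on a finite set $\Theta_0$, then $\rho(\theta,\hat p_\pi)\le I(\pi)$ on $\Theta_0$, with equality on the support of $\pi$. Moreover, $R=\sup_\pi I(\pi)$.*

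*Proof.* Maximizers exist because $I$ is continuous on the simplex. For $\theta\in\Theta_0$, let $\pi_\epsilon=(1-\epsilon)\pi+\epsilon\delta_\theta$. Then
$$I(\pi)\ge I(\pi_\epsilon)\ge(1-\epsilon)I(\pi)+\epsilon\rho(\theta,\hat p_{\pi_\epsilon}).$$
All Bayes predictive densities are at most $(2\pi)^{-m/2}$. Fatou's lemma therefore applies as $\epsilon\to0$ and gives $\rho(\theta,\hat p_\pi)\le I(\pi)$. Averaging over $\pi$ gives equality on its support.

Clearly $R\ge\sup I$. For the converse, take a dense sequence $(\theta_j)$ in $\Theta$, and let $\hat p_k$ be the rule just found for $\{\theta_1,\dots,\theta_k\}$. Apply weak compactness and Mazur's lemma in $L^2$ of a Gaussian measure. Some convex combinations of tails of $(\hat p_k)$ then converge almost everywhere to a subdensity $q$.

Convexity and Fatou's lemma give $\rho(\theta_j,q)\le\sup I$ for all $j$. A second use of Fatou's lemma extends this to all of $\Theta$. Normalizing $q$ can only reduce its risk. ∎

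Fix any finitely supported $\pi$. Let $\Pi_y$ be the posterior law of $\nu$ given $Y=y$, and put $T=T_{\Pi_Y}(\tilde Y)$ and $\rho(\theta)=\rho(\theta,\hat p_\pi)$. Define
$$K(\theta)=\mathbb E_\theta\{D(\nu,\Pi_Y)+H(\Pi_Y)\}+\operatorname{Var}_\theta\mathrm{KL}(\nu,\Pi_Y).$$
We have $\nabla_y\log\hat p_\pi(\tilde y\mid y)=\mathbb E_\pi[\mu\mid y,\tilde y]-\mathbb E_\pi[\mu\mid y]$. By the Poincaré and Jensen inequalities, the $\pi$-average of the variance term is at most
$$\mathbb E_\pi\big\|\mathbb E_\pi[\mu\mid Y,\tilde Y]-\mathbb E_\pi[\mu\mid Y]\big\|^2\le M.$$
Since $\mathbb E_\pi H(\Pi_Y)=I(\pi)\le R$, (A.3) gives
$$\int K\,d\pi\le5R+M. \tag{A.5}$$

Let $u(Y)$ be either $0$ or $2C_1\{1+H(\Pi_Y)\}/\sqrt m$. We claim that, under $\mathbb P_\theta$,
$$S=T+u(Y)-\rho(\theta)\quad\text{satisfies (A.4) with}\quad\delta=\{1+K(\theta)\}/m. \tag{A.6}$$
Indeed, Lemma 2.1 applied conditionally on $Y$ gives
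$$\mathbb P_\theta(S\le t)=\mathbb E_\theta G\big(t+\rho(\theta)-\mathrm{KL}(\nu,\Pi_Y)-u(Y)\big)+O(\delta).$$
Removing $u(Y)$ costs at most $C\,\mathbb E_\theta u/\sqrt m=O(\delta)$. The variable $\rho(\theta)-\mathrm{KL}(\nu,\Pi_Y)$ has mean zero, so by Taylor's theorem removing it costs $O(K(\theta)/m)$. Finally,
$$\mathbb E_\theta|S-m/2|\le\sqrt{m+2K(\theta)}+\mathbb E_\theta u\le C(1+\delta)\sqrt m .$$
This proves (A.6). Let $A$ be the resulting constant in Lemma A.2, and put $b=A(1+5R+M)/\sqrt m$.

### A.4 Lower Bound

We use a testing bound of the kind used for coding converses (Polyanskiy, Poor and Verdú, 2010).

Let $\pi$ maximize $I$ on a finite subset of $\Theta$. By Lemma A.3, $\rho(\theta)=I(\pi)$ on its support. Averaging (A.6) shows that, under $\mathbb P_\pi$, the variable $T-I(\pi)$ satisfies (A.4) with $\delta=(1+5R+M)/m$.

Let $\mathcal C$ have level $1-\alpha$. Put $t=t_0+I(\pi)-b$ and $\lambda=(2\pi)^{-m/2}e^{-t}$. Then
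$$1-\alpha\le\mathbb E_\pi\int(\hat p_\pi(\tilde y\mid Y)-\lambda)_+\,d\tilde y+\lambda\,\mathbb E_\pi|\mathcal C(Y)|=\mathbb P_\pi(T+E\le t)+\lambda\,\mathbb E_\pi|\mathcal C(Y)|.$$
For the oracle ball, the same calculation is an identity:
$$1-\alpha=\mathbb P(Q+E\le t_0)+(2\pi)^{-m/2}e^{-t_0}|B|.$$
Lemma A.2 gives $\mathbb P_\pi(T+E\le t)\le\mathbb P(Q+E\le t_0)$. Hence $\mathbb E_\pi|\mathcal C(Y)|\ge e^{I(\pi)-b}|B|$. By Lemma A.3,
$$\sup_{\theta\in\Theta}\mathbb E_\theta|\mathcal C(Y)|\ge e^{R-b}|B|.$$

### A.5 Upper Bound

Put $x=R+b$ and $w=|B|\exp\{x(1+C_1/\sqrt m)\}$. Let $\Psi$ be the class of measurable $\psi:\mathbb R^{n+m}\to[0,1]$ with $\int\psi(y,\tilde y)\,d\tilde y\le w$ for almost every $y$. This class is convex and weak-$*$ compact, and the coverage $\psi\mapsto\mathbb E_\theta\psi$ is continuous and linear.

**Finite parameter sets.** For a finite $\Theta_0\subset\Theta$, the coverage game has a saddle point $(\pi,\psi)$. Thus $\psi$ maximizes $\mathbb E_\pi\psi$ over $\Psi$, and each $\theta$ in the support of $\pi$ minimizes $\mathbb E_\theta\psi$ over $\Theta_0$.

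Take $u(y)=2C_1\{1+H(\Pi_y)\}/\sqrt m$. By Lemma A.1,
$$e\big(\{T_{\Pi_y}\le t_0+x-u(y)\}\big)\le x-u+\frac u2+\frac{C_1(x+u)}{\sqrt m}\le x\Big(1+\frac{C_1}{\sqrt m}\Big).$$
This superlevel set of $\hat p_\pi(\cdot\mid y)$ therefore has volume at most $w$. Since $\psi$ maximizes Bayes coverage, $\psi=1$ almost everywhere on it.

By (A.5), some $\theta$ in the support of $\pi$ satisfies $\rho(\theta)+A\{1+K(\theta)\}/\sqrt m\le x$. For this $\theta$, (A.6) and Lemma A.2 give
$$\min_{\theta'\in\Theta_0}\mathbb E_{\theta'}\psi=\mathbb E_\theta\psi\ge\mathbb P_\theta\{T+u(Y)\le t_0+x\}\ge1-\alpha+1/m .$$

**General parameter sets.** By compactness and the finite intersection property, a single $\psi\in\Psi$ has coverage at least $1-\alpha+1/m$ on all of $\Theta$. Choose a Borel version that satisfies the volume constraint for every $y$.

To obtain a nonrandomized set, tile $\mathbb R^m$ by cubes of side $\epsilon$. In each cube $J$, keep the slab adjacent to a fixed face whose volume is $\int_J\psi(y,\cdot)$. The union $\mathcal C(y)$ of these slabs has volume at most $w$.

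Its coverage differs from that of $\psi$ by at most the sum over $J$ of $|J|$ times the oscillation of the $N_m(\nu,I_m)$ density on $J$. This tends to zero with $\epsilon$, uniformly in $\nu$. Hence $V_\alpha(\Theta)\le(R+b)(1+C_1/\sqrt m)$. Together with Appendix A.4, this proves both versions of Theorem 2.1. ∎

### A.6 Proof of Corollary 2.1

The predictive density $N_n(Y,(1+r)I_n)$ gives $R\le\frac n2\log(1+1/r)$. Since $M\le n$, the first claim follows.

Suppose that $\Theta$ is star-shaped, without loss of generality about $0$. Given a prior $\pi$, let $\pi'$ be its image under $\theta\mapsto\sqrt v\,\theta$. The statistic $W=v(Y+\tilde Y/r)\sim N_n(\theta,vI_n)$ is sufficient. By (A.3) and scaling,
$$R\ge I(\pi')\ge\frac1{2r}\,\mathbb E_{\pi'}\|\theta-\mathbb E_{\pi'}[\theta\mid W]\|^2=\frac v{2r}\,\mathbb E_\pi\|\theta-\mathbb E_\pi[\theta\mid Y]\|^2 .$$
Thus $M\le2(1+r)R$, which proves the second claim. The third follows from (1.1). ∎

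## Appendix B. Proofs for Section 3

From now on $m=n$, and constants may depend on $\alpha$ and $r$.

### B.1 Product Predictive Densities

For a product predictive density, the score $T=-\log\{(2\pi r)^{n/2}\hat p\}$ satisfies
$$T(Y,\tilde Y)=Q+\sum_i\ell_i,\qquad\ell_i=\log\frac{\phi_r(\tilde Y_i-\theta_i)}{\hat p(\tilde Y_i\mid Y_i)},$$
where $\phi_r$ is the $N(0,r)$ density. Since $\hat p$ integrates to one, (A.2) gives
$$e(\{T\le t\})\le t-t_0+\tfrac12\log n+C. \tag{B.1}$$

**Lemma B.1.** *Let $s\ge1$ and $L=\log(n/s)\to\infty$. Suppose that the pairs $(\tilde Z_i,d_i)$ are independent and that*
$$\sum_i\mathbb E[(1+\tilde Z_i^2)|d_i|^j]\le CsL^C,\qquad j=1,2,3. \tag{B.2}$$
*Put $S=Q+\sum_i(d_i-\mathbb Ed_i)$. Then there is $C'$ such that, for large $n$,*
$$\mathbb P(S\le t_0+C's)\ge1-\alpha,\qquad\mathbb P(S<t_0-C's)\le1-\alpha-2/\sqrt n .$$

*Proof.* The variable $S$ is a sum of independent terms, with mean $n/2$ and variance $n/2+O(sL^C)$. Since $sL^C=o(n)$, the third absolute central moments sum to $O(n)$. Since $L\le\log n$, the standard deviation is $\sqrt{n/2}+O(s)$. Apply the Berry–Esseen theorem and $t_0=n/2+z_\alpha\sqrt{n/2}+O(1)$. ∎

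### B.2 Univariate Horseshoe Bounds

We drop the coordinate index. Put $L=\log(1/\tau)$ and $a^2=2vL$, so that $a^2/(2r)=(1-v)L=L/(1+r)$. Let $\tau\le\tau_0$, where $\tau_0=\tau_0(r)$ is a sufficiently small power of $1/2$.

**Lemma B.2.** *For the Horseshoe predictive density and every $\theta\in\mathbb R$,*
$$\mathbb E\ell\le\Big(1+\frac C{\sqrt L}\Big)\frac{\min(\theta^2,a^2)}{2r}+C\tau\sqrt L,$$
$$|\ell|\le C(L+Z^2+\tilde Z^2),\qquad\mathbb E\ell^2\le C\{1+L\min(\theta^2,a^2)\}.$$
*If $\theta=0$, then $\mathbb E[(1+\tilde Z^2)|\ell|^j]\le C\tau L^4$ for $j=1,2,3$.*

*Proof.* Let $m_t$ be the convolution of the prior with $\phi_t$. Put $N_t=m_t/\phi_t$ and $W=v(Y+\tilde Y/r)$. Sufficiency of $W$ gives the representations of George, Liang and Xu (2006):
$$\ell=\frac{\theta\tilde Y}r-\frac{\theta^2}{2r}+\log\frac{N_1(Y)}{N_v(W)}=\log\frac{\phi_v(W-\theta)}{\phi(Y-\theta)}+\log\frac{m_1(Y)}{m_v(W)}. \tag{B.3}$$
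As in Zhai and Ročková (2026), the substitution $u=\lambda^2\tau^2/(1+\lambda^2\tau^2)$ gives
$$N_1(x)=\frac\tau\pi\int_0^1\frac{u^{-1/2}e^{ux^2/2}}{\tau^2+(1-\tau^2)u}\,du .$$
Hence $N_1(0)=\frac2\pi(1-\tau^2)^{-1/2}\arccos\tau\in[1-\tau,1]$, and
$$N_1(x)\ge\frac\tau\pi\int_0^1e^{ux^2/2}\,du,\qquad0\le N_1(x)-N_1(0)\le\frac\tau\pi\int_0^1u^{-3/2}(e^{ux^2/2}-1)\,du .$$
After rescaling, we obtain for $t\in\{v,1\}$
$$\max\Big\{1-C\tau,\ \frac{c\tau e^{x^2/2t}}{1+x^2}\Big\}\le N_t(x)\le1+\frac{C\tau e^{x^2/2t}}{1+x^2}. \tag{B.4}$$

In particular, $c\tau\le(1+x^2)m_t(x)\le C$. The ratio $(1+W^2)/(1+Y^2)$ and its inverse are at most $2\{1+(W-Y)^2\}$. The second form of (B.3) therefore gives the bound on $|\ell|$, and with it the bound on $\mathbb E\ell^2$ for $|\theta|>a$. The first form gives $\mathbb E\ell^2\le C(1+\theta^4)$, which covers $|\theta|\le a$.

**Small signal: $|\theta|\le a$.** For $0<p<1$ and $x\ge0$ we have $\log(1+x)\le x^p/p$. By (B.3) and (B.4),
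$$\mathbb E\ell\le\frac{\theta^2}{2r}+C\tau+\frac{C\tau^p}{p\sqrt{1-p}}\exp\Big\{\frac{p\theta^2}{2(1-p)}\Big\}.$$
If $\theta^2\le1/L$, take $p=1-1/L$. The last term is then at most $C\tau\sqrt L$.

If $1/L<\theta^2\le a^2$, take $p=(1-v)/2$. The last term is then at most $C\tau^\eta$, where $\eta=p\{1-v/(1-p)\}>0$. This is at most $CL^{-3/2}\le C\theta^2/\sqrt L$.

**Large signal: $|\theta|>a$.** The second form of (B.3), with (B.4), gives
$$\mathbb E\ell\le C+\mathbb E\log\{1+(1+Y^2)e^{L-Y^2/2}\}\le C\log L+\mathbb E(L-Y^2/2)_+ .$$
The last step follows by splitting at $Y^2=4L$. Since $Y^2\ge a^2-2a|Z|$, we get $\mathbb E\ell\le(1-v)L+C\sqrt L$.

**Noise case: $\theta=0$.** Put $\omega(x)=\log(1+C\tau e^{x^2/2})$. Then $|\ell|\le C\tau+\omega(Y)+\omega(W/\sqrt v)$. We have $\omega(x)^j\le C\tau e^{x^2/2}$ for $x^2\le2L$, and $\omega(x)\le Cx^2$ otherwise. Hence $\mathbb E[(1+Z^2)\omega(Z)^j]\le C\tau L^4$. Finally, $\tilde Z$ is independent of $Y$, and $\mathbb E[\tilde Z^2\mid W]\le C(1+W^2)$. ∎

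### B.3 Proof of Theorem 3.1

By Lemma B.2, condition (B.2) holds with $d_i=\ell_i$, uniformly on $\Theta_n(s)$. The same lemma gives $\sum_i\mathbb E\ell_i\le sL/(1+r)+Cs\sqrt L$. Coverage follows from Lemma B.1. The volume bound follows from (B.1), Corollary 2.1 and $\log n=L+\log s=o(sL)$. ∎

### B.4 Proof of Theorem 3.2

**The truncated square.** Let $f(\theta)=\mathbb E\min\{(\theta+Z)^2,a^2\}-\mathbb E\min(Z^2,a^2)$. The variable $(\theta+Z)^2$ is chi-squared with $1+2N$ degrees of freedom, where $N$ is Poisson with mean $\theta^2/2$. The sequence $j\mapsto\mathbb E\min(\chi^2_{1+2j},a^2)$ is increasing and concave, with increments at most $2$. So $f$ is increasing, concave and $1$-Lipschitz as a function of $\theta^2$.

Also $f(a)\ge a^2-\mathbb E(2aZ+Z^2)_+\ge a^2-2a$. It follows that
$$(1-2/a)\min(\theta^2,a^2)\le f(\theta)\le\min(\theta^2,a^2). \tag{B.5}$$
By the Poincaré inequality,
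$$\operatorname{Var}\min\{(\theta+Z)^2,a^2\}\le4\{1+\min(\theta^2,a^2)\}. \tag{B.6}$$

**Coverage.** Fix $\theta\in\mathbb R^n$ and $\tau\in\mathcal T$. Put
$$S_\tau=\sum_i\min(\theta_i^2,2vL_\tau),\qquad X_\tau=T_\tau(Y,\tilde Y)-n/2-\hat\rho_\tau .$$
By Lemma B.2 and (B.5)–(B.6), we can choose $A_0=A_0(r)$ so that, for all sufficiently large $A$,
$$\mathbb EX_\tau\le-S_\tau/\sqrt{L_\tau}-Ab_\tau/2,\qquad\operatorname{Var}X_\tau\le C(n+L_\tau S_\tau).$$
Here $C$ does not depend on $A$. Chebyshev's inequality gives
$$\mathbb P_\theta(X_\tau>0)\le\frac{Cn}{A^2b_\tau^2}+\frac{CL_\tau^{3/2}}{Ab_\tau}.$$
On $\mathcal T$ we have $b_\tau\ge\sqrt n$ and $L_\tau\le C\log n$. Consecutive values of $b_\tau$ have ratio between $\sqrt2$ and $2$. The probabilities therefore sum to at most $C/A$, which is at most $\alpha$ for large $A$. In particular, $\mathbb P_\theta(X_{\hat\tau}\le0)\ge1-\alpha$.

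**Volume.** For any fixed $\tau\in\mathcal T$, (B.1) gives $e(\hat{\mathcal C}(Y))\le\hat\rho_\tau+C\sqrt n$. By (B.5)–(B.6), with probability at least $1-\beta$,
$$\hat\rho_\tau\le\Big(1+\frac{A_0}{\sqrt{L_\tau}}\Big)\frac{S_\tau}{2r}+Ab_\tau+C\sqrt{(n+S_\tau)/\beta}.$$
Now $\sqrt{n+S_\tau}\le Cb_\tau+S_\tau/\sqrt{L_\tau}$. Taking $\tau$ to be the deterministic minimizer in (3.1) proves (3.1).

For $\theta\in\Theta_n(s)$, take the smallest $\tau\in\mathcal T$ with $\tau\ge s/n$. Then $L_\tau\le\log(n/s)$. Either $\tau<2s/n$, or $\tau$ is the smallest grid point and $b_\tau\le2\sqrt n$. This proves (3.2). ∎

### B.5 Proof of Theorem 3.3

Take $\beta_0\le(1-\alpha)/2$. Replace $\mathcal C(y)$ by the empty set whenever $e(\mathcal C(y))>x$. The resulting set has level $1-\alpha-\beta_0$ on $\Theta_n(s)$. The oracle balls at the two levels differ in log-volume by $O(\sqrt n)$. Corollary 2.1 therefore gives $x\ge R(\Theta_n(s))-C\sqrt n$.

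Suppose next that $x<\sqrt n/(4r)$. Consider the prior $\pi=N_n(0,\epsilon I_n)$ with $\epsilon=n^{-1/2}$. Under $\mathbb P_0$, the likelihood ratio of its $Y$-marginal has second moment $(1-\epsilon^2)^{-n/2}\le2$. By the Cauchy–Schwarz inequality,
$$\mathbb P_\pi\{e(\mathcal C(Y))>x\}\le\sqrt{2\beta_0}.$$

Given $Y$, the future is normal with covariance $r'I_n$, where $r'=r+\epsilon/(1+\epsilon)$. Among sets of a given volume, a ball has the largest conditional probability. So a set with excess log-volume at most $x$ has conditional probability at most
$$G\big(t_0e^{2x/n}r/r'\big)\le G\big(t_0-\sqrt n/(4r)+O(1)\big)\le1-\alpha-\eta$$
for some $\eta=\eta(\alpha,r)>0$ and all large $n$. If $\sqrt{2\beta_0}<\eta$, the average coverage under $\pi$ is below $1-\alpha$. This contradicts honesty. ∎

## Appendix C. Proof of Theorem 4.1

Put $L=\log(n/s)$, and measure the future in the units $X=\tilde Y/\sqrt r$.

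### C.1 Upper Bound

Let $\omega_\zeta$ be the loss of Huber (1964). It equals $x^2/2$ for $|x|\le\zeta$ and $\zeta|x|-\zeta^2/2$ otherwise. Since $r\gamma(1+\gamma)=1$, the quadratic form $(1+\gamma)\zeta^2-2\zeta|x|+\gamma rx^2$ is a perfect square. Therefore
$$\omega_\zeta(x)\le\frac\gamma2(\zeta^2+rx^2). \tag{C.1}$$
For $|x|<\zeta$, this follows from the case $\zeta=|x|$.

Define a univariate predictive density for $X$ as follows. If $y^2>2L$, let $q(x\mid y)=\phi(x-y/\sqrt r)$. If $y^2\le2L$, let
$$q(x\mid y)=\frac{e^{-\omega_\zeta(x)}}{\sqrt{2\pi}\,N_\zeta},\qquad\zeta^2=1+2L-y^2 .$$
The normalizing constant satisfies $1\le N_\zeta\le1+Ce^{-\zeta^2/2}$. The product density is log-concave, so its superlevel sets are convex.

**Signal case.** We always have $\ell\ge-\tilde Z^2/2$. Put $U=\tilde Y-Y$. On $\{Y^2>2L\}$ we have $\ell\le U^2/(2r)$. On $\{Y^2\le2L\}$, (C.1) gives
$$\ell\le\frac\gamma2(2L+\tilde Y^2-Y^2)+C\le\gamma L+C(1+\sqrt L\,|U|+U^2).$$
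Thus $\mathbb E\ell\le\gamma L+C\sqrt L$ and $|\ell|\le C(L+Z^2+\tilde Z^2)$ for every $\theta$.

**Noise case.** Let $\theta=0$. On $\{Y^2\le2L\}$ we have $\ell=\log N_\zeta-(|\tilde Z|-\zeta)_+^2/2$. Also
$$\mathbb E[e^{-\zeta^2/2};\,Y^2\le2L]\le C\sqrt L\,e^{-L},\qquad\mathbb E[Y^2;\,Y^2>2L]\le C\sqrt L\,e^{-L}.$$
Hence $\mathbb E\ell\le C\sqrt Le^{-L}$. The same Gaussian tail bounds give $\mathbb E[(1+\tilde Z^2)|\ell|^j]\le CL^Ce^{-L}$ for $j=1,2,3$.

Lemma B.1 and (B.1) now yield
$$V_\alpha^{\rm cvx}(\Theta_n(s))\le\gamma sL+O(s\sqrt L+\log n)=(1+o(1))\gamma sL .$$

### C.2 A Prior for the Lower Bound

The lower bound isolates a small set of coordinates and applies a volume inequality to the sections of $\mathcal C(Y)$ along them.

Fix $\kappa\in(0,1)$. Since $s/\log n\to\infty$, there is $\epsilon\sim s/n$ such that independent $\mathrm{Bernoulli}(\epsilon)$ variables $\xi_i$ satisfy $\mathbb P(\sum_i\xi_i>s)\le1/n$. Let $\theta_i=\mu\xi_i$, where
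$$h=(1+\gamma)\zeta,\qquad\mu=\sqrt r\,h,\qquad\Delta=\zeta(h-\zeta)=\gamma\zeta^2,\qquad\eta=\exp(-\mu^2/2-\mu L^{1/4}).$$
Here $\zeta$ is now the positive solution of
$$\frac{\epsilon}{(1-\epsilon)\eta}=\frac{\kappa\,\bar\Phi(\zeta)}{\Delta}, \tag{C.2}$$
and $\bar\Phi$ is the upper normal tail. The left side increases to $\infty$ and the right side decreases from $\infty$ to $0$, so the solution is unique. Taking logarithms gives $\mu^2+\zeta^2\sim2L$, or equivalently
$$(\gamma+\tfrac12)\zeta^2\sim\gamma L. \tag{C.3}$$

We *flag* some coordinates, independently over $i$:

- If $|Y_i-\mu|>L^{1/4}$, coordinate $i$ is not flagged.
- If $|Y_i-\mu|\le L^{1/4}$ and $\xi_i=1$, it is flagged.
- If $|Y_i-\mu|\le L^{1/4}$ and $\xi_i=0$, it is flagged with probability $\eta\,\phi(Y_i-\mu)/\phi(Y_i)\le1$.

Let $\mathcal F$ be generated by $Y$, the flags, and the values of $\xi_i$ at unflagged coordinates. Given $\mathcal F$, the $X_i$ are independent. Their densities $f_i$ are $\phi(\cdot-h\xi_i)$ at unflagged coordinates, and
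$$f=(1-\tilde\epsilon)\phi+\tilde\epsilon\,\phi(\cdot-h)$$
at flagged ones. The odds $\tilde\epsilon/(1-\tilde\epsilon)$ equal the common value in (C.2).

Call $i$ *active* if it is flagged and $X_i>\zeta$. A flagged coordinate is active with probability $p_*\sim\bar\Phi(\zeta)\sim\phi(\zeta)/\zeta$. Moreover,
$$\mathbb P(\text{active},\,\xi_i=1)\sim\epsilon,\qquad\mathbb P(\text{active},\,\xi_i=0)\sim\epsilon\Delta/\kappa. \tag{C.4}$$

Let $P_n$ be the law of $\zeta(X_i-\zeta)$ given that $i$ is active. Its null component has density $(1+o(1))\exp\{-u-u^2/(2\zeta^2)\}$ on $(0,\infty)$. Its signal component has weight $(1+o(1))\kappa/\Delta$, and is the law of $\Delta+\zeta\tilde Z_i$ conditioned to be positive.

Hence the densities of $P_n$ are uniformly bounded and converge locally uniformly to $e^{-u}$. Since $\zeta=o(\Delta)$, for every $\delta\in(0,1)$ we also have
$$P_n\big([(1-\delta)\Delta,\infty)\big)\ge(\kappa-o(1))/\Delta. \tag{C.5}$$

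### C.3 A Volume Inequality for Convex Sets

Put $J=1+\kappa-\kappa^2$, so that $J<1+\log(1+\kappa)$. Put $\Lambda=L\sqrt{s/\log n}$, so that $\Lambda/\Delta\to\infty$ and $\Lambda\log n=o(sL)$.

**Lemma C.1.** *For all large $n$, every $k\ge1$ and every convex $K\subset(0,\infty)^k$,*
$$|K|\ge e^{kJ}\,P_n^{\otimes k}(K)^\Lambda .$$

*Proof.* We show that every log-concave function $F$ on $(0,\infty)^k$ satisfies
$$\int F^{1/\Lambda}\,dP_n^{\otimes k}\le e^{-kJ/\Lambda}\Big(\int F\Big)^{1/\Lambda}. \tag{C.6}$$
Taking $F=\mathbf 1_K$ then proves the lemma. Marginals of log-concave functions are log-concave (Prékopa, 1973), so (C.6) follows by induction from the case $k=1$.

Let $k=1$. By homogeneity we may write $F=e^{-V}$, with $V$ convex and $\int e^{-V}=1$. Put $\varphi_n(x)=\Lambda(1-e^{-x/\Lambda})$. It suffices to show that, for large $n$, $\int\varphi_n(V)\,dP_n\ge J$ for all such $V$. Suppose instead that $\int\varphi_n(V_n)\,dP_n<J$ along a subsequence.

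We first extract a limit. Since $\varphi_n(x)\ge1-e^{-x}$ and the densities of $P_n$ are bounded, the negative parts of $\varphi_n(V_n)$ have bounded integrals. So do the positive parts. Each nondegenerate compact interval in $(0,\infty)$ has $P_n$-mass bounded below, and therefore contains a point at which $V_n$ is bounded above uniformly in $n$. By convexity, the $V_n$ are locally uniformly bounded above.

Next, $\int e^{-V_n}=1$ forces $V_n\ge0$ at some point of $[b+1,b+3]$, for any $b>0$. Convexity and the upper bound at $b+4$ then bound $V_n$ below on $(0,b]$, uniformly in $n$. A further subsequence thus converges locally uniformly to a finite convex function $V$ with $\int e^{-V}\le1$. Let $\sigma\in(0,\infty]$ be the limiting slope of $V$ at infinity.

Take $0<\sigma'<\sigma$, and take $b>1$ so large that $V(b)>0$ and $V(b)-V(b-1)>\sigma'$. For large $n$ we then have $V_n(u)\ge\sigma'(u-b)$ for all $u\ge b$. Apply Fatou's lemma on $(0,b]$. On $(b,\infty)$, apply (C.5) and $\Lambda/\Delta\to\infty$. This gives
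$$J\ge\int_0^bV(u)e^{-u}\,du+(1-\delta)\kappa\sigma'.$$
Letting $b\to\infty$, $\delta\to0$ and $\sigma'\uparrow\sigma$, we obtain $J\ge\mathbb EV(E)+\kappa\sigma$, where $E$ is standard exponential.

By convexity, $V((1+\kappa)E)\le V(E)+\kappa\sigma E$. Hence
$$J\ge\mathbb EV((1+\kappa)E)\ge1+\log(1+\kappa).$$
The last step is Gibbs' inequality, since $1+\log(1+\kappa)$ is the entropy of $(1+\kappa)E$. This contradicts the choice of $J$. ∎

### C.4 Conclusion

Let $\mathcal C$ be convex, with level $1-\alpha$ on $\Theta_n(s)$. Its coverage under the prior is at least $1-\alpha-1/n$.

Let $I$ be the set of active coordinates. Let $K$ be the section of $\mathcal C(Y)$ obtained by fixing the coordinates outside $I$ at $X_{I^c}$, intersected with $(\zeta,\infty)^I$. If $I$ is empty, interpret $|K|$ as the indicator of coverage. Partitioning $\mathbb R^n$ according to $I$ and using Fubini's theorem gives
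$$|\mathcal C(Y)|=\mathbb E\Big[\,|K|\;p_*^{-|I|}\prod_{i\notin I}f_i(X_i)^{-1}\ \Big|\ \mathcal F\Big]. \tag{C.7}$$

Let $\mathcal G$ be the event that the conditional coverage given $(\mathcal F,I,X_{I^c})$ is at least $1/n$. Then $\mathbb P(\mathcal G)\ge1-\alpha-2/n$. Under the same conditioning, the variables $\zeta(X_i-\zeta)$, $i\in I$, are independent with law $P_n$. So on $\mathcal G$, Lemma C.1 gives $|K|\ge(e^J/\zeta)^{|I|}n^{-\Lambda}$.

Substituting in (C.7),
$$\mathbb E|\mathcal C(Y)|\ge(2\pi)^{n/2}n^{-\Lambda}\,\mathbb E\Big[\mathbf 1_{\mathcal G}\exp\Big(Q+\sum_id_i\Big)\Big], \tag{C.8}$$
where
$$d_i=\begin{cases}0,&i\text{ unflagged},\\ \log\{\phi(\tilde Z_i)/f(X_i)\},&i\text{ flagged and inactive},\\ J+\log\{\phi(\tilde Z_i)/(\zeta p_*)\},&i\text{ active}.\end{cases}$$
The pairs $(\tilde Z_i,d_i)$ are independent and identically distributed. We evaluate $\mathbb Ed_i$ in three cases.

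**Active coordinates.** Here $d_i=J+(\zeta^2-\tilde Z_i^2)/2+o(1)$. If $\xi_i=0$, the conditional mean is $J-1+o(1)$, because $\mathbb E[\tilde Z_i^2\mid\tilde Z_i>\zeta]=\zeta^2+2+o(1)$. If $\xi_i=1$, it is $\zeta^2/2+O(1)$.

**Flagged inactive noise coordinates.** Here $X_i=\tilde Z_i\le\zeta$. Since $\tilde\epsilon\le e^{-\zeta^2/2}$ for large $n$,
$$|d_i|\le\tilde\epsilon\,(2+e^{hX_i-h^2/2})\le3 .$$
Also $\tilde\epsilon\,\mathbb P(\text{flagged})\le\epsilon$. The contribution to $\mathbb Ed_i$ is therefore $O(\epsilon)$.

**Flagged inactive signal coordinates.** This case has probability at most $\epsilon\bar\Phi(\gamma\zeta)$, and $|d_i|\le C(L+\tilde Z_i^2)$. Its contribution is $o(\epsilon)$.

These bounds also verify (B.2). By (C.3) and (C.4),
$$\sum_i\mathbb Ed_i=s\Big\{\frac{(J-1)\Delta}{\kappa}+\frac{\zeta^2}2\Big\}+o(sL)\ge(1-\kappa)\gamma sL-o(sL).$$
By Lemma B.1, the event $\{Q+\sum_id_i\ge t_0+\sum_i\mathbb Ed_i-C's\}$ has probability at least $\alpha+2/\sqrt n$. Its intersection with $\mathcal G$ therefore has probability at least $1/\sqrt n$. Now (C.8) and (A.2) give
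$$\sup_ye(\mathcal C(y))\ge\sum_i\mathbb Ed_i-C's-\Lambda\log n-C\ge(1-\kappa)\gamma sL-o(sL).$$
The error terms do not depend on $\mathcal C$. Letting $n\to\infty$ and then $\kappa\to0$ proves the lower bound, and with it Theorem 4.1. ∎
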